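\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\fQ{\mathfrak{Q}}
\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ve{\varepsilon}
\def\la{\lambda}
\def\ze{\zeta}
\def\Om{\Omega}
\def\db{\overline\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Borel problem for locally integrable structures]
{On the Borel problem for locally integrable structures and pseudoconvex domains}
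\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Borel problem for a locally integrable structure asks whether every formal solution is the Taylor series of a smooth solution. We prove that this holds if and only if an associated extremal function has finite type. At a boundary point of a smoothly bounded pseudoconvex domain, all formal power series are attained by holomorphic functions smooth up to the boundary if and only if the point has finite D'Angelo type.
\end{abstract}

\maketitle

\section{Introduction}

Consider a locally integrable structure with first integrals $Z=(Z_1,\dots,Z_m)$, $Z(0)=0$, and let $\cS$ be the algebra of germs at $0$ of its smooth solutions. The main example is the algebra of germs of smooth CR functions on a generic submanifold of $\C^m$. The Taylor series of a solution is a power series in $Z$, and this defines the Borel map $j^\infty:\cS\to\cF:=\C[[z_1,\dots,z_m]]$. The Borel problem is to find the geometric condition on the structure which is equivalent to
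\begin{equation}\label{eq:problem}
  j^\infty\cS=\cF .
\end{equation}
For $\R^m\subseteq\C^m$ this identity is Borel's theorem, while for $\C^m$ itself it is false.

The following is known.
\begin{enumerate}
\item Barostichi, Cordaro, and Petronilho \cite{BCP} gave a functional analytic criterion for \eqref{eq:problem} and solved the problem for $m=1$.
\item The existence of a peak function of finite type is sufficient. This is due to Della Sala and Lamel \cite{DL} for CR manifolds; see \cite{BCP,DCL} for general structures.
\item Della Sala, Cordaro, and Lamel \cite{DCL} found an obstruction: an analytic disc through $0$ in the polynomial hulls of the sets $Z(K)$, where $K$ runs through the compact neighborhoods of $0$.
\item The corresponding question for holomorphic functions that are smooth up to the boundary of a compact set is studied in \cite{CDL1} for planar sets and in \cite{CDL2} for subanalytic sets.
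\end{enumerate}
To our knowledge, the gap between (2) and (3) has remained open for $m\ge2$, even for smooth pseudoconvex hypersurfaces.

We close this gap for all locally integrable structures. Let $K_r$ be a neighborhood of $0$ of radius $r$, and let $V_r$ be the Siciak extremal function of $Z(K_r)$; its zero set is the polynomial hull. Imitating D'Angelo \cite{DA}, define the type $\Delta(V_r)$ as the supremum of $\ord(V_r\circ\ga)/\ord\ga$ over all non-constant holomorphic curves $\ga$ through $0$. We prove
\begin{equation}\label{eq:main1}
\begin{split}
  j^\infty\cS=\cF
  &\iff \Delta(V_r)<\infty \text{ for some } r\\
  &\iff \text{there is no formal curve along which all $V_r$ are flat.}
\end{split}
\end{equation}
Thus the obstruction in (3) becomes the only one if discs in the hull are replaced by formal curves of infinite contact. For every ideal $\fa\subseteq\cF$ we also decide when jets can be prescribed modulo $\fa$.

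For a bounded pseudoconvex domain $\Om\subseteq\C^m$ with smooth boundary and $0\in\partial\Om$, the result takes the form
\begin{equation}\label{eq:main2}
  j^\infty A^\infty(\Om)=\cF \iff \partial\Om \text{ has finite D'Angelo type at } 0,
\end{equation}
where $A^\infty(\Om)$ consists of the holomorphic functions in $C^\infty(\overline\Om)$. The same holds for germs of CR functions. A point of finite type need not have a peak function that is $C^1$ up to the boundary \cite{Fornaess}, and our proof uses neither peak functions nor subelliptic estimates. For real analytic tube structures, \eqref{eq:main1} reduces to the condition that $0$ is an extreme point of a convex hull.

The scheme of the proof has a parallel in the work of Nenning, Rainer, and Schindl \cite{NRS} on the ultradifferentiable Borel problem. They describe a class by a one-parameter family of weights, reduce the problem to single members of the family, and show that derived weights of different origin become comparable once the parameter is allowed to move. Following \cite{Carleson,BMT}, the decisive weight is obtained from a harmonic extension, and its optimality is proved by duality. Here the parameter is $r$, and $V_r$ takes the place of the harmonic extension. A key step in our proof is algebraic: the obstructions to \eqref{eq:problem} are encoded in an ideal of $\cF$, so they can be detected on a formal curve.

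Section~\ref{sec:weights} fixes the notation and introduces the weights. In Section~\ref{sec:Eidelheit} we express Eidelheit's theorem in terms of formal curves. We compare the derived weights and obtain \eqref{eq:main1} in Section~\ref{sec:derived}. Section~\ref{sec:classical} contains \eqref{eq:main2}, the tube structures, and an example of infinite type. Two estimates, both variants of known results, are proved in Appendix~\ref{appendix}.

\section{Structures and weights}\label{sec:weights}

\subsection{Locally integrable structures}

In suitable local coordinates $(x,t)\in\R^m\times\R^\ell$, a locally integrable structure has first integrals
\[
  Z(x,t)=x+i\phi(x,t),\qquad \phi(0)=0,\quad \partial_x\phi(0)=0,
\]
where $\phi$ is smooth and $\R^m$-valued; see \cite[Chapter I]{BCH}. A smooth function $u$ is a \emph{solution} if $du$ lies in the span of $dZ_1,\dots,dZ_m$ at every point. Set
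\[
  K_r:=\{(x,t):|x|\le r,\ |t|\le r\},\qquad X_r:=Z(K_r).
\]
We fix a small $r_0\le1$, and all radii $r$ will lie in $(0,r_0]$. Replace $\phi(x,t)$ by $\phi(\chi(x/r_0)x,t)$, where $\chi$ is a fixed cutoff function equal to $1$ near the unit ball. This changes nothing on $K_{r_0}$. If $r_0$ is small enough, then $X_{r_0}\subseteq\{|z|<1\}$, the map $\phi$ is smooth with bounded derivatives on $\R^m\times\{|t|\le r_0\}$, and
\begin{equation}\label{eq:lip}
  |\phi(x,t)-\phi(y,t)|\le 2^{-11}|x-y|,\qquad x,y\in\R^m,\ |t|\le r_0 .
\end{equation}

\subsection{Function and sequence spaces}

Let $\cS_r$ be the Fr\'echet algebra of solutions in $C^\infty(K_r)$, and write $\|\cdot\|_{r,k}$ for the norm of $C^k(K_r)$. Every germ in $\cS$ has a representative in some $\cS_r$.

There are unique vector fields $D_1,\dots,D_m$ in the variables $x$ which are dual to $dZ_1,\dots,dZ_m$. They commute and preserve solutions. The Borel map
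\[
  j^\infty u:=\sum_{\al\in\N^m}\frac{D^\al u(0)}{\al!}z^\al
\]
is an algebra homomorphism, and $j^\infty(P\circ Z)=P$ for polynomials $P$.

We give $\cF$ the Fr\'echet topology of coefficientwise convergence. Its dual $\cF'$ is spanned by the coefficient functionals, and $\cF$ is the algebraic dual of $\cF'$. Hence $W^{\perp\perp}=W$ for every linear subspace $W\subseteq\cF'$. The ring $\cF$ is Noetherian, and its ideals are closed by Krull's intersection theorem.

\subsection{Curves}

A \emph{curve} is a nonzero element $\ga\in(\ze\C[[\ze]])^m$; it need not converge. We write $\ord\ga$ for the least order of its components and $\ga^{[N]}$ for its Taylor polynomial of degree $N$. Define $c_n^\ga\in\cF'$ by
\[
  f\circ\ga=\sum_{n\ge0}c^\ga_n(f)\ze^n,\qquad f\in\cF .
\]
The functional $c_n^\ga$ depends only on $\ga^{[n]}$. If $\mu=\ord\ga$, then
\begin{equation}\label{eq:indep}
  c^\ga_0,\ c^\ga_\mu,\ c^\ga_{2\mu},\ \dots \quad\text{are linearly independent,}
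\end{equation}
as one sees by testing on the powers of a coordinate $z_i$ with $\ord\ga_i=\mu$. For an ideal $\fa\subseteq\cF$, let $\Ga(\fa)$ be the set of curves $\ga$ such that $f\circ\ga=0$ for all $f\in\fa$. We recall the formal curve selection lemma.

\begin{lemma}\label{lem:curve}
An ideal $\fa\subseteq\cF$ has finite codimension if and only if $\Ga(\fa)=\emptyset$.
\end{lemma}

\begin{proof}
If $\ga\in\Ga(\fa)$, then $\fa^\perp$ is infinite dimensional by \eqref{eq:indep}. Conversely, if $\fa$ has infinite codimension, then $\cF/\fa$ has positive Krull dimension. So there is a prime $\fp\supseteq\fa$ such that $\cF/\fp$ has Krull dimension one. The normalization of $\cF/\fp$ is a complete discrete valuation ring with residue field $\C$, hence isomorphic to $\C[[\ze]]$. We obtain a local homomorphism of $\C$-algebras $\cF\to\C[[\ze]]$ with kernel $\fp$. The images of $z_1,\dots,z_m$ form a curve in $\Ga(\fa)$.
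\end{proof}

For a bounded function $g$ near $0\in\C$, put $\ord g:=\sup\{N\ge0:g(\ze)=O(|\ze|^N)\}$. The \emph{type} of a bounded function $F$ near $0\in\C^m$ is
\[
  \Delta(F):=\sup\Big\{\frac{\ord(F\circ\ga)}{\ord\ga}:\ga\text{ a convergent curve}\Big\}.
\]
We call $F$ \emph{flat along} a curve $\ga$ if $\ord(F\circ\ga^{[N]})\to\infty$ as $N\to\infty$, and we denote the set of these curves by $\Ga(F)$. Clearly $\Delta(F)<\infty$ implies $\Ga(F)=\emptyset$. For smooth $F$, flatness means that the formal series $F\circ\ga\in\C[[\ze,\overline\ze]]$ is zero.

\subsection{Associated functions}

We attach two weights to $X_r$. The first is the \emph{extremal function}
\[
  V_r(z):=\sup\Big\{\frac1d\log^+|P(z)|: d\ge1,\ P\in\C[z],\ \deg P\le d,\ \|P\|_{X_r}\le1\Big\},
\]
where $\|\cdot\|_X$ is the supremum norm on $X$. We call the functions $\frac1d\log^+|P|$ in this supremum \emph{competitors} for $V_r$. They are continuous and plurisubharmonic. The second weight is the \emph{pseudoconvex distance}
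\[
  \de_r(z):=\sup\{\dist(X_r,\C^m\setminus U):U\subseteq\C^m\setminus\{z\}\text{ open and pseudoconvex}\}.
\]
Both weights increase as $r$ decreases, and $\de_r\le\dist(\cdot,X_r)$.

The next two propositions are proved in Appendix~\ref{appendix}.

\begin{proposition}\label{prop:holder}
For $r'<r$ there is $C>0$ such that $V_r\le C\dist(\cdot,X_{r'})^{1/2}$ on $\C^m$.
\end{proposition}

\begin{proposition}\label{prop:jackson}
For each $r$ there is $r^*\in(0,r)$ with the following property. For every $k\ge1$ there is $C>0$ such that each $u\in\cS_r$ admits polynomials $P_d$ of degree at most $d$, for $d\ge1$, with
\[
  \|u-P_d\circ Z\|_{K_{r^*}}\le Cd^{-k/2}\|u\|_{r,k}
  \qquad\text{and}\qquad P_d\to j^\infty u\ \text{ in }\cF .
\]
\end{proposition}

\begin{lemma}\label{lem:Vde}
For $r'<r$ there is $C>0$ such that $V_r\le C\de_{r'}^{1/2}$. Consequently, $\Ga(\de_{r'})\subseteq\Ga(V_r)$ and $\Delta(\de_{r'})\le2\Delta(V_r)$.
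\end{lemma}

\begin{proof}
Let $v$ be a competitor for $V_r$ with $v(a)>0$. The open set $U=\{v<v(a)\}$ is pseudoconvex and omits $a$. By Proposition~\ref{prop:holder}, its complement has distance at least $(v(a)/C)^2$ from $X_{r'}$.
\end{proof}

\section{On Eidelheit's solution of the Borel problem}\label{sec:Eidelheit}

In this section $E$ is a unital Fr\'echet algebra with a fundamental sequence of norms $\|\cdot\|_1\le\|\cdot\|_2\le\cdots$, and multiplication is continuous for each norm. We assume that $j^\infty:E\to\cF$ is a continuous unital homomorphism whose image contains the polynomials. The results will be applied to $\cS_r$ and to $A^\infty(\Om)$.

\subsection{A moment problem}

\begin{theorem}[{Eidelheit; see \cite[26.27]{MV}}]\label{thm:Eidelheit}
Let $T_0,T_1,\ldots\in E'$ be linearly independent. The system $T_n(u)=s_n$, $n\in\N$, has a solution $u\in E$ for every $s\in\C^\N$ if and only if, for every $k$, the $\|\cdot\|_k$-bounded elements of the span of the $T_n$ form a finite dimensional space.
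\end{theorem}

A criterion of this kind is also the starting point of \cite{BCP}. We combine it with the ring structure of $\cF$. Set
\[
  W_k:=\{T\in\cF':T\circ j^\infty\text{ is $\|\cdot\|_k$-bounded on }E\},
  \qquad I_k:=W_k^\perp\subseteq\cF .
\]
If $T\in W_k$ and $P=j^\infty p$ is a polynomial, then
\[
  |T(P\,j^\infty u)|\le C\|pu\|_k\le C'\|u\|_k,
\]
so $T(P\,\cdot)\in W_k$. The closed subspace $I_k$ is therefore stable under multiplication by polynomials, and hence is an ideal. Since $I_k^\perp=W_k$,
\begin{equation}\label{eq:GaI}
  \ga\in\Ga(I_k)\iff c_n^\ga\in W_k\text{ for all }n.
\end{equation}

\begin{proposition}\label{prop:abstract}
Let $\fa\subseteq\cF$ be an ideal. Then $j^\infty E+\fa=\cF$ if and only if $\Ga(I_k)\cap\Ga(\fa)=\emptyset$ for all $k$.
\end{proposition}

\begin{proof}
If $\fa$ has finite codimension, then both conditions hold. Otherwise choose a basis $(T_n)_{n\in\N}$ of $\fa^\perp$. As $\fa$ is closed, $f\mapsto(T_n(f))_n$ identifies $\cF/\fa$ with $\C^\N$. The functionals $T_n\circ j^\infty$ are linearly independent because $j^\infty E$ is dense. By Theorem~\ref{thm:Eidelheit}, the map $E\to\cF/\fa$ is onto if and only if $W_k\cap\fa^\perp=(I_k+\fa)^\perp$ is finite dimensional for every $k$. Now apply Lemma~\ref{lem:curve} to $I_k+\fa$.
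\end{proof}

\subsection{B\'ezout equations}

To locate the curves in $\Ga(I_k)$, we consider for $a\in\C^m$ the equation
\begin{equation}\label{eq:bezout}
  \sum_{i=1}^m(z_i-a_i)\,j^\infty h_i=1,\qquad h_1,\dots,h_m\in E.
\end{equation}

\begin{lemma}\label{lem:bezout}
Let $F\ge0$ be a bounded function on $\{|a|\le1\}$ and fix $k$. Suppose there are $C,\nu>0$ such that, whenever $F(a)>0$, equation \eqref{eq:bezout} has a solution with $\max_i\|h_i\|_k\le CF(a)^{-\nu}$. Then $\Ga(I_k)\subseteq\Ga(F)$.
\end{lemma}

\begin{proof}
Let $\ga\in\Ga(I_k)$ and $N\ge\ord\ga$. Let $\ze\in\C$ be small, put $a=\ga^{[N]}(\ze)$, and suppose that $F(a)>0$. With $h_i$ as in the assumption, define polynomials in one variable by
\[
  H_i(s):=\sum_{n=0}^Nc_n^\ga(j^\infty h_i)s^n,\qquad
  \Pi(s):=\sum_{i=1}^m\big(\ga_i^{[N]}(s)-a_i\big)H_i(s).
\]
Composing \eqref{eq:bezout} with $\ga$ shows that $\Pi\equiv1$ modulo $s^{N+1}$. Together with \eqref{eq:GaI}, this gives
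\[
  \Pi(s)=1+\sum_{n=N+1}^{2N}b_ns^n,\qquad |b_n|\le C_NF(a)^{-\nu},
\]
where $C_N$ is independent of $\ze$. But $\Pi(\ze)=0$ by the choice of $a$. Hence $F(a)^\nu\le NC_N|\ze|^{N+1}$, which is also true if $F(a)=0$. Thus $\ord(F\circ\ga^{[N]})\ge(N+1)/\nu$, and $\nu$ does not depend on $N$.
\end{proof}

\section{Derived weights and the Borel problem}\label{sec:derived}

For $E=\cS_r$ we write $W_{r,k}$ and $I_{r,k}$. The spaces $W_{r,k}$ increase with $r$ and with $k$, so the ideals $I_{r,k}$ decrease.

\subsection{The derived weight $\de$}

We use the following case of Skoda's division theorem \cite[Th\'eor\`eme 1]{Skoda}. If $U\subseteq\C^m$ is bounded, open, and pseudoconvex and $a\notin\overline U$, then there is a holomorphic map $g:U\to\C^m$ with $\sum_i(z_i-a_i)g_i=1$ and
\begin{equation}\label{eq:skoda}
  \int_U\frac{|g|^2}{|z-a|^{4m-4}}\le2\int_U\frac{1}{|z-a|^{4m-2}} .
\end{equation}

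\begin{proposition}\label{prop:Ide}
We have $\Ga(I_{r,k})\subseteq\Ga(\de_r)$ for all $r$ and $k$.
\end{proposition}

\begin{proof}
Let $|a|\le1$ and suppose that $\eta:=\de_r(a)/3>0$. Since $0\in X_r$, we have $\eta\le1/3$. Choose a pseudoconvex open set $U_0\not\ni a$ with $\dist(X_r,\C^m\setminus U_0)>2\eta$. Then
\[
  U:=\{z\in U_0:\dist(z,\C^m\setminus U_0)>\eta,\ |z|<2\}
\]
is pseudoconvex and contains the $\eta$-neighborhood of $X_r$. On $U$ we have $\eta<|z-a|<3$. So \eqref{eq:skoda} yields $\|g\|_{L^2(U)}\le C\eta^{-2m}$, and Cauchy's estimates give
\[
  \|\partial^\al g_i\|_{X_r}\le C_\al\,\eta^{-3m-|\al|}.
\]
The functions $h_i=g_i\circ Z\in\cS_r$ solve \eqref{eq:bezout}. Hence Lemma~\ref{lem:bezout} applies with $F=\de_r$ and $\nu=3m+k$.
\end{proof}

\subsection{The derived family $\fQ$}

Fix $r$, and let $r^*$ be as in Proposition~\ref{prop:jackson}. Let $\ga$ be a curve which is holomorphic near $\{|\ze|\le s_0\}$. Set $v_\ga(s):=\sup_{|\ze|=s}V_{r^*}(\ga(\ze))$ and
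\begin{equation}\label{eq:Q}
  Q^{(\beta)}_n:=\sup_{d\ge1}\ \inf_{0<s\le s_0}\frac{e^{d\,v_\ga(s)}}{d^{\beta}s^n}\in[0,\infty],
  \qquad n\in\N,\ \beta>0.
\end{equation}
The family $\fQ=\{Q^{(\beta)}:\beta>0\}$ is our counterpart of the family which \cite[Section 3]{NRS} derives from harmonic extensions. It bounds the jets of all solutions along $\ga$.

\begin{proposition}\label{prop:Q}
For every $k\ge1$ there is $C>0$ such that
\[
  |c_n^\ga(j^\infty u)|\le C\,Q_n^{(k/4)}\|u\|_{r,k},\qquad u\in\cS_r,\ n\in\N .
\]
\end{proposition}

\begin{proof}
A polynomial $R$ of degree at most $d$ satisfies $|R|\le\|R\|_{X_{r^*}}e^{dV_{r^*}}$. Cauchy's estimates for $R\circ\ga$ give
\[
  |c_n^\ga(R)|\le d^{k/4}Q_n^{(k/4)}\|R\|_{X_{r^*}}.
\]
Take $P_d$ from Proposition~\ref{prop:jackson}, and put $R_0=P_1$ and $R_l=P_{2^l}-P_{2^{l-1}}$ for $l\ge1$. Then $\deg R_l\le2^l$ and $\|R_l\|_{X_{r^*}}\le C2^{-lk/2}\|u\|_{r,k}$. Since $j^\infty u=\sum_lR_l$ in $\cF$, the claim follows by summation over $l$.
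\end{proof}

\begin{corollary}\label{cor:VI}
If $\ga$ is convergent and $\ord(V_{r^*}\circ\ga)>4n$, then $c_n^\ga\in W_{r,1}$. In particular, $\Ga(V_{r^*})\subseteq\Ga(I_{r,1})$.
\end{corollary}

\begin{proof}
We have $v_\ga(s)\le Cs^p$ for some $p>4n$. Taking $s=s_0d^{-1/p}$ in \eqref{eq:Q} shows that $Q_n^{(1/4)}<\infty$, which proves the first claim. If $\ga\in\Ga(V_{r^*})$ and $n$ is given, apply this to $\ga^{[N]}$ with large $N\ge n$. We get $c_n^\ga\in W_{r,1}$, and \eqref{eq:GaI} gives the second claim.
\end{proof}

\subsection{Relations among the derived weights}

Two of the inclusions found so far involve a change of radius. Because $\cF$ is Noetherian, this loss disappears for small $r$.

\begin{theorem}\label{thm:relations}
There are an ideal $I\subseteq\cF$ and $r_1>0$ such that, for all $r<r_1$ and $k\ge1$,
\[
  I=I_{r,1}\qquad\text{and}\qquad \Ga(I)=\Ga(I_{r,k})=\Ga(\de_r)=\Ga(V_r).
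\]
\end{theorem}

\begin{proof}
The ideals $I_{r,1}$ increase as $r$ decreases. So they equal a fixed ideal $I$ for all $r$ in some interval $(0,r_2]$. Put $r_1:=r_2^*$. For $r'<r\le r_1$, Proposition~\ref{prop:Ide}, Lemma~\ref{lem:Vde}, and Corollary~\ref{cor:VI} give
\begin{align*}
  \Ga(I)=\Ga(I_{r',1})&\subseteq\Ga(I_{r',k})\subseteq\Ga(\de_{r'})\\
  &\subseteq\Ga(V_r)\subseteq\Ga(V_{r_1})\subseteq\Ga(I_{r_2,1})=\Ga(I).
\end{align*}
Hence all these sets coincide.
\end{proof}

\subsection{Solution of the Borel problem}

The next theorem contains \eqref{eq:main1}.

\begin{theorem}\label{thm:main}
For every locally integrable structure the following are equivalent:
\begin{enumerate}
\item $j^\infty\cS=\cF$.
\item There is no curve along which all $V_r$ are flat.
\item $W_{r,1}$ is finite dimensional for some $r$.
\item $\Delta(V_r)<\infty$ for some $r$.
\item $\Delta(\de_r)<\infty$ for some $r$.
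\end{enumerate}
Moreover, an ideal $\fa\subseteq\cF$ satisfies $j^\infty\cS+\fa=\cF$ if and only if there is no curve in $\Ga(\fa)$ along which all $V_r$ are flat.
\end{theorem}

\begin{proof}
We begin with the last statement. As in \cite[Theorem 4.2]{NRS}, we first pass to a single member of the family. If $\cS\to\cF/\fa$ is onto, then the Fr\'echet space $\cF/\fa$ is the union of the images of the spaces $\cS_{r_1/n}$, $n\ge2$. One of these images is not meager, so it is all of $\cF/\fa$ by the open mapping theorem. Thus $j^\infty\cS+\fa=\cF$ if and only if $j^\infty\cS_r+\fa=\cF$ for some $r<r_1$. By Proposition~\ref{prop:abstract} and Theorem~\ref{thm:relations}, this means $\Ga(I)\cap\Ga(\fa)=\emptyset$. Since $\Ga(I)=\bigcap_r\Ga(V_r)$, the statement follows. The case $\fa=0$ is (1) $\Leftrightarrow$ (2).

(2) $\Rightarrow$ (3). By Lemma~\ref{lem:curve}, $I$ has finite codimension, and $W_{r,1}=I^\perp$ for $r<r_1$.

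(3) $\Rightarrow$ (4). Let $\kappa=\dim W_{r,1}$. Suppose that a convergent curve $\ga$ of order $\mu$ satisfies $\ord(V_{r^*}\circ\ga)>4\kappa\mu$. By Corollary~\ref{cor:VI}, $W_{r,1}$ contains $c_0^\ga,c_\mu^\ga,\dots,c^\ga_{\kappa\mu}$, which contradicts \eqref{eq:indep}. So $\Delta(V_{r^*})\le4\kappa$.

(4) $\Rightarrow$ (5). This is contained in Lemma~\ref{lem:Vde}.

(5) $\Rightarrow$ (2). By monotonicity we may assume $r<r_1$. Then $\Ga(V_r)=\Ga(\de_r)=\emptyset$.
\end{proof}

\begin{remark}
It follows that a plurisubharmonic barrier suffices for \eqref{eq:problem}. Let $g$ be plurisubharmonic and H\"older continuous with exponent $\theta$ on an open ball containing $X_r$. Assume that $g(0)=0$ and $g\le-|z|^N$ on $X_r$, where $N\ge1$. The sublevel sets of $h=g+|z|^N$ show that $\de_r\ge c\max(h,0)^{1/\theta}$ near $0$. For a convergent curve $\ga$ and small $s$, the mean of $h\circ\ga$ over $|\ze|=s$ is at least $c_\ga s^{N\ord\ga}$. Hence $\Delta(\de_r)\le N/\theta$.
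\end{remark}

\section{Classical cases}\label{sec:classical}

\subsection{Pseudoconvex hypersurfaces}

Let $M\subseteq\C^m$, $m\ge2$, be a smooth real hypersurface through $0$. After a linear change of coordinates, $M=\{\rho=0\}$ near $0$, where
\[
  \rho(z)=\psi(z',\Re z_m)-\Im z_m,\qquad \psi(0)=0,\quad d\psi(0)=0,
\]
and $z'=(z_1,\dots,z_{m-1})$. In the coordinates $x=\Re z$, $t=\Im z'$ on $M$, the inclusion $Z:M\to\C^m$ has the form of Section~\ref{sec:weights}. The solutions are the CR functions, and $\Delta(\rho)$ is the D'Angelo type of $M$ at $0$.

We call $M$ \emph{pseudoconvex} if, possibly after replacing $z_m$ by $-z_m$, the set $\Om_0=\{z\in B:\rho(z)<0\}$ is pseudoconvex for some ball $B$ centered at $0$. Put $\rho_+:=\max(\rho,0)$. The following lemma is a form of the continuity principle.

\begin{lemma}\label{lem:side}
If $M$ is pseudoconvex, then $\Ga(\rho_+)=\Ga(\rho)$.
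\end{lemma}

\begin{proof}
Clearly $\Ga(\rho)\subseteq\Ga(\rho_+)$. Suppose that $\ga\in\Ga(\rho_+)\setminus\Ga(\rho)$. Let $p\ne0$ be the lowest homogeneous part of the formal series $\rho\circ\ga$, and let $q$ be its degree. Fix $N\ge q$ with $\ord(\rho_+\circ\ga^{[N]})>q$. Since $\rho\circ\ga^{[N]}=p+O(|\ze|^{q+1})$, we must have $p\le0$.

Let $\ve>0$ and $e_m=(0,\dots,0,1)$. On the disc
\[
  \ze\mapsto\ga^{[N]}(s\ze)+i\ve s^qe_m,\qquad|\ze|\le1,
\]
we have $\rho=s^q(p(\ze)-\ve+O(s))$. For small $s>0$ the disc thus lies in $\Om_0$. The function $-\log\dist(\cdot,\partial\Om_0)$ is plurisubharmonic on $\Om_0$, and near $0$ it differs from $-\log|\rho|$ by at most $\log2$. Apply the submean inequality on the disc and let $s\to0$. We obtain
\[
  \log(2\ve)\ge\frac1{2\pi}\int_0^{2\pi}\log\big(\ve-p(e^{i\theta})\big)\,d\theta
  \ge\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\theta})|\,d\theta>-\infty .
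\]
This is false for small $\ve$.
\end{proof}

\begin{theorem}\label{thm:hyper}
Let $M$ be a smooth real hypersurface. If $j^\infty\cS=\cF$, then $M$ has finite D'Angelo type at $0$. If $M$ is pseudoconvex, then the converse holds, and the ideal $I$ of Theorem~\ref{thm:relations} satisfies $\Ga(I)=\Ga(\rho)$.
\end{theorem}

\begin{proof}
Near $0$ we have $\de_r\le\dist(\cdot,X_r)\le|\rho|$. So $\Delta(\rho)\le\Delta(\de_r)$ and $\Ga(\rho)\subseteq\Ga(\de_r)$ for every $r$. The first claim follows from Theorem~\ref{thm:main}.

Let $M$ be pseudoconvex, and choose $r<r_1$ with $X_r\subseteq\frac14B$. For $a$ near $0$ with $\rho(a)>0$, the set
\[
  \{z\in\tfrac12B:\rho(z)<\rho(a)\}=\tfrac12B\cap\big(\Om_0-i\rho(a)e_m\big)
\]
is pseudoconvex and omits $a$. As $\rho$ is Lipschitz and vanishes on $X_r$, we get $\de_r\ge c\rho_+$ near $0$. By Lemma~\ref{lem:side}, $\Ga(I)=\Ga(\de_r)=\Ga(\rho)$. This set is empty if $\Delta(\rho)<\infty$, and then Theorem~\ref{thm:main} gives $j^\infty\cS=\cF$.
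\end{proof}

\subsection{Pseudoconvex domains}

Let $\Om\subseteq\C^m$, $m\ge2$, be a bounded pseudoconvex domain with smooth boundary, and let $0\in\partial\Om$. Here $\|\cdot\|_k$ is the norm of $C^k(\overline\Om)$, and $j^\infty$ is the Taylor expansion at $0$.

By Kohn's theorem (\cite{Kohn}; see \cite[Theorem 6.1.1]{CS}), every $\db$-closed $(0,q)$-form $g$ with $q\ge1$ which is smooth on $\overline\Om$ equals $\db u$ for a form $u$ smooth on $\overline\Om$. By the open mapping theorem, for each $k$ there are $k'$ and $C$ such that $u$ can be chosen with
\begin{equation}\label{eq:kohn}
  \|u\|_k\le C\|g\|_{k'}.
\end{equation}
The next lemma is a quantitative form of the fact that $A^\infty(\Om)$ has spectrum $\overline\Om$; cf.\ \cite{Catlin,HS}. Its proof is H\"ormander's argument with the Koszul complex \cite{Hormander}.

\begin{lemma}\label{lem:koszul}
For each $k$ there are $C,\nu>0$ such that, for all $a\notin\overline\Om$ with $|a|\le1$, there exist $h_i\in A^\infty(\Om)$ with $\sum_i(z_i-a_i)h_i=1$ and $\|h_i\|_k\le C\dist(a,\Om)^{-\nu}$.
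\end{lemma}

\begin{proof}
Put $\eta=\dist(a,\Om)\le1$. Let $L^{p,q}$ be the space of smooth $(0,q)$-forms on $\overline\Om$ with values in $\bigwedge^p\C^m$. On the values, let $\iota$ act by contraction with $z-a$, and let $\sigma$ act by exterior multiplication with $\overline{(z-a)}/|z-a|^2$. Then $\iota^2=0$, $\iota\db=\db\iota$, and $\iota\sigma+\sigma\iota=\operatorname{id}$. Uniformly in $a$,
\[
  \|\iota f\|_k\le C_k\|f\|_k,\qquad \|\sigma f\|_k\le C_k\eta^{-k-1}\|f\|_k .
\]

We claim that for all $p$ and $k$ there are $k''$, $\nu$, and $C$, independent of $a$, with the following property. If $f\in L^{p,p}$ satisfies $\iota f=0$ and $\db f=0$, then $f=\iota h$ for some $\db$-closed $h\in L^{p+1,p}$ with $\|h\|_k\le C\eta^{-\nu}\|f\|_{k''}$.

This is trivial for $p>m$. Assume it for $p+1$. The form $f_1=\db\sigma f$ is $\db$-closed, and $\iota f_1=\db f=0$. We apply the hypothesis to $f_1$, with the index $k'$ from \eqref{eq:kohn}. It gives a $\db$-closed $g\in L^{p+2,p+1}$ with $\iota g=f_1$ and $\|g\|_{k'}\le C\eta^{-\nu}\|f\|_{k''}$ for suitable $k''$, $\nu$, and $C$. Solve $\db u=g$ with \eqref{eq:kohn}. Then $h=\sigma f-\iota u$ satisfies $\iota h=f$, $\db h=0$, and an estimate of the required form.

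The lemma is the case $p=0$, $f=1$.
\end{proof}

\begin{theorem}\label{thm:domain}
We have $j^\infty A^\infty(\Om)=\cF$ if and only if $\partial\Om$ has finite D'Angelo type at $0$.
\end{theorem}

\begin{proof}
Restriction to $M=\partial\Om$ maps $A^\infty(\Om)$ to $\cS$ and commutes with $j^\infty$. So finite type is necessary by Theorem~\ref{thm:hyper}.

Conversely, consider the ideals $I_k$ of $E=A^\infty(\Om)$. Near $0$, the function $\dist(\cdot,\Om)$ is comparable to $\rho_+$. Lemmas~\ref{lem:bezout}, \ref{lem:koszul}, and \ref{lem:side} therefore give $\Ga(I_k)\subseteq\Ga(\rho_+)=\Ga(\rho)$ for all $k$. At a point of finite type this set is empty, and Proposition~\ref{prop:abstract} applies with $\fa=0$.
\end{proof}

This proves \eqref{eq:main2}.

\subsection{Tube structures}

Let $Z(x,t)=x+i\phi(t)$, where $\phi$ is real analytic near $\{|t|\le r_0\}$. Let $Y_r$ be the convex hull of $\{\phi(t):|t|\le r\}$. By Carath\'eodory's theorem, the sets $Y_r$ form a globally subanalytic family. Recall that a globally subanalytic function of $s>0$ either vanishes for small $s$ or is asymptotic to $cs^q$ as $s\to0$, with $c\neq0$ and $q$ rational \cite{vdD}.

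\begin{theorem}
A real analytic tube structure satisfies $j^\infty\cS=\cF$ if and only if $0$ is an extreme point of $Y_r$ for some $r$.
\end{theorem}

\begin{proof}
Suppose that $j^\infty\cS\ne\cF$, and let $r<r_1$. Then there is a curve $\ga=b\ze^\mu+\cdots$ in $\Ga(\de_r)$, with $b\ne0$. After rotating $\ze$, we have $y:=\Im b\ne0$. Tubes over convex open sets are pseudoconvex, so $\de_r(z)\ge\dist(\Im z,Y_r)$. For $N\ge\mu$,
\[
  \pm\tfrac12s^\mu y=\frac1{2\pi}\int_0^{2\pi}\Im\ga^{[N]}(se^{i\theta})\,(1\pm\cos\mu\theta)\,d\theta .
\]
The function $\dist(\cdot,Y_r)$ is convex. By Jensen's inequality, $s\mapsto\dist(sy,Y_r)$ vanishes to infinite order at $0\in\R$. Being subanalytic, it vanishes near $0$. So $0$ is not an extreme point of $Y_r$ for any $r<r_1$, and hence for any $r$.

Now suppose that $0$ is never an extreme point. The linear spans of the symmetric convex sets $Y_r\cap(-Y_r)$ are nonzero and nested, so they contain a common unit vector $y$. The function $r\mapsto\max\{s:\pm sy\in Y_r\}$ is positive and globally subanalytic. Hence there is $q\ge1$ with $\pm r^qy\in Y_r$ for all small $r$.

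Fix a radius $R$. We show that $V_R$ is flat along $\ze\mapsto\ze y$. Choose $A>0$ with $|\phi(t)|\le A|t|$. For small $r<R$ put
\[
  \tau:=\frac1{2Ar},\qquad H(z):=e^{-\tau R/(2\sqrt m)}\,\Re\sum_{i=1}^m\cosh(\tau z_i).
\]
On the tube $|\Im z|<1/\tau$, the pluriharmonic function $H$ is positive. Where also $|\Re z|\ge R$, it is at least $\frac14e^{\tau|\Re z|/(2\sqrt m)}$. Since $V_R(z)\le C|z|^{1/2}$ by Proposition~\ref{prop:holder}, we have $V_R\le H$ on this part of the tube once $r$ is small.

Let $v$ be a competitor for $V_R$. Then $v-H$ is bounded above on the tube, and $v-H\le0$ on $\R^m+i\phi(t)$ for $|t|\le r$. By the three lines theorem, $v\le H$ on $\R^m+iY_r$. For $|\ze|=r^q$ we conclude that
\[
  V_R(\ze y)\le H(\ze y)\le C\exp(-c|\ze|^{-1/q}).
\]
As $R$ was arbitrary, Theorem~\ref{thm:main} gives $j^\infty\cS\ne\cF$.
\end{proof}

\subsection{A point of infinite type}

When \eqref{eq:problem} fails, the family $\fQ$ imposes ultradifferentiable bounds on the jets of smooth solutions. In the following example these bounds are optimal.

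\begin{proposition}
Let $\sigma>0$, $M=\{z\in\C^2:\Im z_2=\exp(-|z_1|^{-\sigma})\}$, and $\ga(\ze)=(\ze,0)$. A series $\sum_nb_n\ze^n$ equals $(j^\infty u)\circ\ga$ for some $u\in\cS$ if and only if $|b_n|^{1/n}=o(n^{1/\sigma})$.
\end{proposition}

\begin{proof}
Let $u\in\cS_r$. By Proposition~\ref{prop:holder}, $v_\ga(s)\le C\exp(-s^{-\sigma}/2)$ for $s\le s_0$, if $s_0$ is small. Choosing $s^{-\sigma}=s_0^{-\sigma}+2\log d$ in \eqref{eq:Q} gives, for $n\ge1$,
\[
  Q_n^{(\beta)}\le C_\beta\sup_{y>0}y^{n/\sigma}e^{-\beta y/2}
  =C_\beta\Big(\frac{2n}{e\sigma\beta}\Big)^{n/\sigma}.
\]
Since $\beta$ can be taken arbitrarily large in Proposition~\ref{prop:Q}, the condition is necessary.

Conversely, consider $u=\sum_nb_nz_1^n\exp(ie^nz_2)$ on $M\cap\{|z_1|\le1\}$. Distinguish the cases $|z_1|^{-\sigma}\ge n/2$ and $|z_1|^{-\sigma}<n/2$. For $n>k$, the derivatives $D^\al$, $|\al|\le k$, of the $n$-th term are then bounded by
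\[
  |b_n|\,e^{nk}\Big((2/n)^{(n-k)/\sigma}+\exp(-e^{n/2})\Big).
\]
This is summable for every $k$. Hence $u\in\cS$ and $c_n^\ga(j^\infty u)=b_n$ for all $n$.
\end{proof}

\appendix
\section{}\label{appendix}

It remains to prove Propositions~\ref{prop:holder} and \ref{prop:jackson}. The first is a local version, with parameters, of the H\"older regularity of generic submanifolds; cf.\ \cite{SZ}. The second is the approximation theorem of Baouendi and Treves \cite{BT} with a rate, and we follow their proof.

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Let $v\not\equiv0$ be a competitor for $V_r$. Put $S:=1+\sup_{|z|\le2}v$, $\eta:=r-r'$, $L:=128$, and $\Lambda:=3LS/\eta$. Fix $(x_0,t)\in K_{r'}$ and define
\[
  h(z):=|\Im z-\phi(\Re z,t)|,\qquad w(z):=h(z)^{1/2}+|\Re z-x_0|.
\]
The compact set $A=\{w\le\eta\}$ lies in $\{|z|\le2\}$, and $A\cap\{h=0\}\subseteq X_r$. We claim that $v\le\Lambda w$ on $A$.

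Otherwise $v-\Lambda w$ has a positive maximum on $A$, attained at some $z=Z(x,t)+iy$ with $y\in\R^m$. Then $y\ne0$, because $v=0$ on $X_r$. Also $w(z)<\eta/(3L)$, which implies $L|y|\le\frac13|y|^{1/2}$. Consider $f(\ze)=Z(x,t)+\ze y$ on the half disc $|\ze|\le L$, $\Im\ze\ge0$. We have $f(i)=z$ and $|\Re f-x|\le\frac13|y|^{1/2}$. By \eqref{eq:lip},
\[
  (h\circ f)^{1/2}\le16|y|^{1/2}\ \text{ on the half disc},\qquad
  (h\circ f)^{1/2}\le\tfrac14|y|^{1/2}\ \text{ on }[-L,L].
\]
In particular $w\circ f\le17w(z)<\eta$, so $f$ takes values in $A$. Let $\omega$ be the harmonic measure of the half disc at $i$. The circular arc has measure $\frac4\pi\arctan\frac1L\le\frac1{64}$. Therefore
\[
  \int w\circ f\,d\omega\le\Big(\frac14+\frac{16}{64}+\frac13\Big)|y|^{1/2}+|x-x_0|<w(z).
\]
Since $v(z)\le\int v\circ f\,d\omega$, the mean of $(v-\Lambda w)\circ f$ exceeds the maximum of $v-\Lambda w$ on $A$. This contradiction proves the claim.

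On $\{|z|\le2\}\setminus A$ the inequality $v\le\Lambda w$ is trivial. Moreover, $w(z)\le4|z-Z(x_0,t)|^{1/2}$ for $|z|\le2$. As $(x_0,t)$ was arbitrary,
\begin{equation}\label{eq:A1}
  v(z)\le12L\eta^{-1}S\dist(z,X_{r'})^{1/2},\qquad|z|\le2 .
\end{equation}
In particular, $v\le S/2$ for $|z|\le s_1:=(\eta/(24L))^2$. The Bernstein--Walsh inequality for this ball gives $v(z)\le S/2+\log^+(|z|/s_1)$ on $\C^m$. Hence $S\le2+2\log(2/s_1)$, independently of $v$. The proposition follows from \eqref{eq:A1} for $|z|\le2$, and from the logarithmic bound for $|z|>2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jackson}]
Choose $0<r^*\le r/4$ with $r^*\sup\|\partial_t\phi\|\le r/16$. Choose $\chi\in C_c^\infty(\{|y|<r\})$ with $\chi=1$ for $|y|\le r/2$. Given $k$, take a polynomial $p$ such that $G(z)=p(z)\exp(-\sum_iz_i^2)$ has integral $1$ over $\R^m$ and vanishing moments of orders $1,\dots,k-1$. For $\la\ge1/5$ put $G_\la(z)=\la^mG(\la z)$. Then
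\begin{equation}\label{eq:gauss}
  |G_\la(z)|\le C\la^me^{-\la^2|\Re z|^2/2}\qquad\text{if }|\Im z|\le\tfrac12|\Re z|.
\end{equation}
For $f\in C_c^\infty(\R^m)$ and $|t|\le r$ define the entire function
\[
  E^t_\la f(z):=\int_{\R^m}G_\la(z-Z(y,t))f(y)\,dZ(y,t),
\]
where $dZ=dZ_1\wedge\dots\wedge dZ_m$ is restricted to the slice with fixed $t$.

Let $z=Z(x,t)$. By \eqref{eq:lip}, the contour $y\mapsto z-Z(y,t)$ can be deformed linearly to $\R^m$ within the cone in \eqref{eq:gauss}. By Stokes' theorem, the integral of $G_\la(z-Z)(Z-z)^\al\,dZ$ over the slice is therefore $1$ for $\al=0$ and $0$ for $0<|\al|<k$. Taylor's formula on the slice reads
\[
  f(y)=\sum_{|\al|<k}\frac{D^\al f(x)}{\al!}(Z(y,t)-z)^\al+O(\|f\|_{C^k}|y-x|^k).
\]
With \eqref{eq:gauss} we obtain, uniformly in $x$ and $t$,
\begin{equation}\label{eq:slice}
  |E_\la^tf(Z(x,t))-f(x)|\le C\la^{-k}\|f\|_{C^k}.
\end{equation}

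Now let $u\in\cS_r$, $u_t:=\chi\,u(\cdot,t)$, and $F_\la:=E^0_\la u_0$. Let $z=Z(x,t)$ with $(x,t)\in K_{r^*}$. Since $u$ is a solution,
\[
  d\big(G_\la(z-Z)\chi u\,dZ\big)=G_\la(z-Z)\,u\,d\chi\wedge dZ .
\]
If $y$ is in the support of $d\chi$ and $t'$ lies on the segment $[0,t]$, then $|x-y|\ge r/4$ and $|\phi(x,t)-\phi(y,t')|\le\frac12|x-y|$. Stokes' theorem on $\R^m\times[0,t]$ and \eqref{eq:gauss} give
\[
  |F_\la(z)-E^t_\la u_t(z)|\le Ce^{-c\la^2}\|u\|_{K_r}.
\]
Together with \eqref{eq:slice}, this yields
\[
  \|u-F_\la\circ Z\|_{K_{r^*}}\le C\la^{-k}\|u\|_{r,k}.
\]
Integration by parts on the slice $t=0$ shows that $\partial^\al F_\la=E^0_\la(D^\al u_0)$. By \eqref{eq:slice}, $\partial^\al F_\la(0)\to D^\al u(0)$ as $\la\to\infty$, for every $\al$.

Finally, $|F_\la|\le Ce^{10\la^2}\|u\|_{K_r}$ on $\{|z|\le2\}$. Take $\la^2=d/20$, and let $P_d$ be the Taylor polynomial of $F_\la$ of degree $d$ at $0$. By Cauchy's estimates,
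\[
  |F_\la-P_d|\le C(\sqrt e/2)^d\|u\|_{K_r}
\]
on the unit ball, which contains $X_{r^*}$. So the polynomials $P_d$ have both required properties.
\end{proof}

\end{document}
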